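\documentclass[aps,prd,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\arabic{section}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Light and heavy neutrino masses from Kolda-Martin vacua in M-theory on a $G_2$ orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonzalez, Kane and Nguyen computed the neutrino Dirac matrix of a local $G_2$ model with a resolved $E_8$ singularity, and generated Majorana terms by the Kolda-Martin mechanism. They estimated that the lightest neutrino lies below about $10^{-3}$ eV. We solve the tree-level see-saw in their vacua for arbitrary singlet expectation values and couplings. If the singlet superpotential is quartic, or does not mix families, the lightest mass is non-zero and below $2.3\times10^{-11}$ eV ($4\times10^{-12}$ eV) for normal (inverted) hierarchy. For operators of any higher degree we prove a limit that grows at most quadratically with the degree. The lightest state is aligned with one lepton doublet, so the charged leptons must supply large mixing. The instanton formula for the Yukawa couplings then fixes the direction of the tau. For normal hierarchy this excludes three of the four quartic vacua. In the remaining one, agreement with oscillation data requires a lightest mass between $0.8\times10^{-12}$ and $6.4\times10^{-12}$ eV, and confines each heavy mass to a window narrower than a factor of three, between $1.7\times10^{11}$ and $2.9\times10^{12}$ GeV. The light neutrinos are Majorana particles.
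\end{abstract}

\maketitle
\tableofcontents
\newpage

\section{Introduction}

Oscillation experiments now measure both neutrino mass splittings at the percent level, $\Delta m^2_{21}=7.45\times10^{-5}\text{ eV}^2$ and $\Delta m^2_{31}=2.514\times10^{-3}\text{ eV}^2$ \cite{NuFIT}. Global fits favor the normal hierarchy, by $\Delta\chi^2\approx14$ when the atmospheric data are fully included \cite{NuFIT,Beccaria}. Oscillations do not determine the lightest mass or the masses of the right handed neutrinos. A theory that computes its Yukawa couplings can hope to supply them.

M-theory on a $G_2$ manifold with a resolved $E_8$ singularity is such a theory. Its local moduli were fitted to the charged fermion masses in \cite{GKNP}. From this fit, Gonzalez, Kane and Nguyen \cite{GKN} obtained the neutrino Dirac matrix. Their Majorana terms come from vacuum expectation values (VEVs) of the right handed sneutrinos and their conjugates, produced by the Kolda-Martin (K-M) mechanism \cite{KM}. Acharya et al \cite{Acharya} had generalized this mechanism and applied it numerically to one family in an $SO(10)$ model. By comparing orders of magnitude, \cite{GKN} concluded that the lightest neutrino is massive but lighter than about $10^{-3}$ eV. We know of no later improvement for this model.

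The see-saw \cite{Minkowski} with a hierarchical Dirac matrix has been studied extensively. One can reconstruct the Majorana matrix from the data \cite{AFS,Yang}, in which case the lightest mass is an input. One can also obtain a small lightest mass by assuming that one right handed neutrino nearly decouples \cite{King}. We assume no hierarchy among the Majorana terms. We use the fact that F-flatness fixes the Majorana matrix in terms of integers, up to one unknown factor for each family. The heaviest light neutrino mass bounds these factors, and this limits the lightest mass independently of all VEVs.

For quartic vacua, and for vacua without family mixing, the limit is $2.3\times10^{-11}$ eV. This improves on \cite{GKN} by more than seven orders of magnitude. A weaker limit covers every other vacuum considered there. These limits hold for both hierarchies and need no information about the charged leptons.

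We then include the charged leptons. In the local model, the volume of an instanton is a sum of one term for each field \cite{PW,Braun,GKNP}. The Yukawa couplings therefore factorize, much as in Froggatt-Nielsen models \cite{FN}. We extract from this a number shared by the Dirac and charged lepton matrices. Together with the data for normal hierarchy, it selects one quartic vacuum and bounds the lightest mass and all three heavy masses from both sides. These windows are necessary conditions for the model to fit the data. We exhibit mass matrices that realize them, but we do not show that the moduli of \cite{GKNP} produce the required charged lepton matrix.

Section \ref{background} states the model and our assumptions. Section \ref{vevs} derives the light mass matrix, and section \ref{limit} proves the upper limits. Section \ref{charged} treats the charged leptons. The lightest mass is computed in section \ref{normal} and the heavy masses in section \ref{heavy}. Section \ref{nature} discusses double-beta decay.

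\section{Background}\label{background}

\subsection{Model and assumptions}

The model has three families of $L_i$, $e^c_i$, $\nu^c_i$, $H^u_i$ and $H^d_i$, together with conjugate singlets $\bar\nu^c_i$. The extra $U(1)$ charges allow a Yukawa coupling only when its family indices are $(3,3,3)$ or a permutation of $(1,2,3)$. The Dirac matrix found in \cite{GKN}, with rows $L_i$ and columns $\nu^c_j$, is
\begin{align}\label{D}
D=\begin{pmatrix}
0&2.32\times10^{-5}&-3.28\times10^{-8}\\
24.2&0&-49.3\\
-1.83\times10^{-3}&-2.64&1.08
\end{pmatrix}
\end{align}
in GeV. We set $1\text{ GeV}=1$ in intermediate steps and take these entries as exact. Our constants involve no cancellations among them, so their rounding matters only at the level of a few percent.

We work in the approximation of \cite{GKN}. Masses are computed at tree level without running, the singlet vacuum is F-flat, and the mixing of neutrinos with Higgsinos and gauginos is neglected. We keep the leading order of the see-saw expansion. Sections \ref{normal} and \ref{heavy} comment on these approximations.

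\subsection{Oscillation data}

Write the light neutrino mass matrix $m$ and the charged lepton mass matrix $E$, in the basis $L_i$, as
\begin{align}
m=\sum_k m_k\,w_kw_k^T,\qquad EE^\dagger=\sum_{\ell=e,\mu,\tau}m_\ell^2\,a_\ell a_\ell^\dagger ,
\end{align}
where $\{w_k\}$ and $\{a_\ell\}$ are orthonormal bases. The mixing matrix has $|U_{\ell k}|=|w_k^\dagger a_\ell|$. We denote the entries of $m$ by $m_{ij}$ and the coordinate vectors by $e_1,e_2,e_3$.

To treat both hierarchies at once, we call the ordered masses $m_0\le m_-\le m_+$. We fix the splittings at the best fit of \cite{NuFIT}. For negligible $m_0$,
\begin{align}
(m_-,m_+)=(8.63,\,50.14)\text{ meV (normal)},\qquad (49.5,\,50.3)\text{ meV (inverted)}.
\end{align}
For any $m_0$ we have $m_+/m_-\le5.81$. From the $3\sigma$ ranges in Eq.~(2.4) of \cite{NuFIT}, we use $|U_{\ell k}|\ge0.144$ for all entries, and
\begin{align}\label{data}
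|U_{e1}|&\ge0.815, & 0.275\le|U_{\tau1}|&\le0.506,\nonumber\\
0.495\le|U_{\tau2}|&\le0.685, & 0.640\le|U_{\tau3}|&\le0.739 .
\end{align}
For the charged leptons we need only $m_\mu/m_\tau<0.06$ and $0.0046<m_e/m_\mu<0.005$.

\section{Majorana terms from the singlet VEVs}\label{vevs}

\subsection{The vacua}

Let $x_i=\nu^c_i\bar\nu^c_i$. All the vacua solved in \cite{GKN} have the following form. The families are divided into blocks $I$, and each block has the superpotential
\begin{align}\label{W}
W_I=\sum_{i\in I}\mu_ix_i+\frac{C_I}{m_{pl}^{2n_I-3}}\prod_{i\in I}x_i^{n_i},\qquad n_I=\sum_{i\in I}n_i\ge2,
\end{align}
with positive integers $n_i$. Case 1 has three blocks of one family. Case 2 has a block of two families and a spectator. Case 3 has a single block.

We call $n=\max_I n_I$ the degree of the vacuum. There are four quartic vacua ($n=2$): one in Case 1, and one in Case 2 for each pair of families. The VEVs $N_i=\langle\nu^c_i\rangle$ and $\bar N_i=\langle\bar\nu^c_i\rangle$ are non-zero. We leave $\mu_i$, $C_I$ and the Fayet-Iliopoulos terms arbitrary, and never use the D-term equations.

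Some restriction such as Eq.~\ref{W} is needed. With six independent coefficients for the operators $x_ix_j$, the Majorana matrix would be an arbitrary symmetric matrix, and any light spectrum could be obtained by tuning.

\subsection{The light mass matrix}

Let $T_I\neq0$ be the value of the last term of Eq.~\ref{W} in the vacuum. Within a block,
\begin{align}
\mathcal H_{ij}\equiv x_ix_j\frac{\partial^2W}{\partial x_i\partial x_j}=T_I\,(n_in_j-n_i\delta_{ij}),
\end{align}
and $\mathcal H_{ij}=0$ between blocks. Direct multiplication shows that $\mathcal H^{-1}=-K/T_I$ within each block, where
\begin{align}\label{K}
K_{ij}=\frac{\delta_{ij}}{n_i}-\frac1{n_I-1}\qquad(i,j\in I).
\end{align}
We set $K_{ij}=0$ between blocks.

F-flatness says $\partial W/\partial x_i=0$. Hence the Majorana matrix of the $\nu^c_i$ is
\begin{align}\label{R}
R_{ij}=\bar N_i\bar N_j\frac{\partial^2W}{\partial x_i\partial x_j}=\frac{\mathcal H_{ij}}{N_iN_j}.
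\end{align}
The see-saw formula $m=-DR^{-1}D^T$ becomes
\begin{align}\label{master}
m=DZKZD^T,\qquad Z=\diag(z_1,z_2,z_3),\qquad z_i=N_i/\sqrt{T_I}.
\end{align}
All continuous parameters of the singlet sector enter through the three complex numbers $z_i$. Every factor in Eq.~\ref{master} is invertible, so $m_0>0$.

\subsection{The conjugate fermions}

The $6\times6$ mass matrix of \cite{GKN} omits the fermions in $\bar\nu^c_i$. Their superpotential masses do not change the form of Eq.~\ref{master}. With $r_i^2=|N_i|^2+|\bar N_i|^2$, define the orthonormal combinations of fermions
\begin{align}
S_i=(\bar N_i\nu^c_i+N_i\bar\nu^c_i)/r_i,\qquad \zeta_i=(N_i^*\nu^c_i-\bar N_i^*\bar\nu^c_i)/r_i .
\end{align}
The $S_i$ have mass matrix $r_ir_j\mathcal H_{ij}/(x_ix_j)$, and $\nu^c_i=(\bar N_i^*S_i+N_i\zeta_i)/r_i$. Integrating out the $S_i$ gives Eq.~\ref{master} with $z_i$ multiplied by $|\bar N_i|^2/r_i^2$.

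The $\zeta_i$ are partners of Goldstone bosons. Two combinations pair with $U(1)$ gauginos, and the third must get its mass from terms outside Eq.~\ref{W}. Their Dirac couplings are suppressed by $|N_i/\bar N_i|$, which is tiny in the regime of \cite{GKN}. We assume that they are massive enough for their exchange to be negligible, as is implicit there.

\section{Limit for the lightest neutrino}\label{limit}

\subsection{Setup}

Let $u=(-130.15,\,-26.046,\,-63.888)$ be the cofactors of the first row of $D$. Then
\begin{align}\label{B}
m=\hat DB\hat D^T,\qquad B_{ij}=K_{ij}\frac{z_iz_j}{u_iu_j},
\end{align}
where
\begin{align}
\hat D=D\diag(u)=\begin{pmatrix}
0&-6.0426\times10^{-4}&2.096\times10^{-6}\\
-3149.7&0&3149.7\\
0.238&68.761&-68.999
\end{pmatrix}.
\end{align}
Taking the determinant of Eq.~\ref{B}, and applying the triangle inequality to its first column, we get
\begin{align}\label{twofacts}
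m_0m_-m_+=1.701\times10^4\,|\det B|,\qquad |me_1|\le3.862\,\max_{i,j}|B_{ij}| .
\end{align}
The second constant is $\sum_i|\hat D_{1i}|$ times the sum of the column norms of $\hat D$. It remains to bound $B$. The difficulty is that large entries of $B$ might cancel in $m$.

By the definition of $u$, the last two rows of $\hat D$ each sum to zero exactly. They span the plane $\Pi=\{\xi\in\mathbb C^3:\xi_1+\xi_2+\xi_3=0\}$. So there are unique vectors $\psi_k$ with vanishing first component such that
\begin{align}
\hat D^T\psi_1=e_3-e_2,\qquad \hat D^T\psi_2=e_1-e_3,\qquad \hat D^T\psi_3=e_2-e_1 .
\end{align}
They sum to zero, and numerically
\begin{align}\label{psi}
\psi_1&=-(0,\;1.1\times10^{-6},\;1.4543\times10^{-2}),\nonumber\\
\psi_2&=-(0,\;3.175\times10^{-4},\;0),\\
\psi_3&=(0,\;3.186\times10^{-4},\;1.4543\times10^{-2}).\nonumber
\end{align}
With $p=0.01455$ we have $|\psi_k|\le p$ and $\sum_k|\psi_k|^2\le2p^2$.

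For any permutation $(i,j,k)$ of $(1,2,3)$, Eq.~\ref{B} gives
\begin{align}
G_k&\equiv B_{kk}+B_{ij}-B_{ik}-B_{jk}=-\psi_i^Tm\psi_j,\label{G}\\
Q_k&\equiv B_{ii}+B_{jj}-2B_{ij}=\psi_k^Tm\psi_k .\label{Q}
\end{align}
Since the operator norm of $m$ is $m_+$,
\begin{align}\label{g}
|G_k|\le|\psi_i||\psi_j|\,m_+\le g,\qquad |Q_k|\le|\psi_k|^2m_+\le g,\qquad g\equiv p^2m_+ .
\end{align}
More generally, any $\xi\in\Pi$ equals $\hat D^T\phi$ with
$3\phi=(\xi_3-\xi_2)\psi_1+(\xi_1-\xi_3)\psi_2+(\xi_2-\xi_1)\psi_3$.
The squared moduli of the three differences sum to $3|\xi|^2$, so the Cauchy-Schwarz inequality gives $|\phi|^2\le\frac23p^2|\xi|^2$. Thus
\begin{align}\label{plane}
|\xi'^TB\xi|\le\tfrac23\,g\,|\xi||\xi'|\qquad\text{for all }\xi,\xi'\in\Pi .
\end{align}

\subsection{Case 1: Three separate families}

Here $B$ is diagonal, and Eq.~\ref{G} solves for it:
\begin{align}\label{case1}
B=\diag(G_1,G_2,G_3).
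\end{align}
Therefore
\begin{align}\label{strong}
|B_{ij}|\le g,\qquad |\det B|\le\big(|\psi_1||\psi_2||\psi_3|\big)^2m_+^3=4.511\times10^{-15}\,m_+^3 .
\end{align}

\subsection{Case 2: A block of two families}

Let the block be $\{i,j\}$, so that $B_{ik}=B_{jk}=0$. Eq.~\ref{G} gives
\begin{align}\label{case2}
B_{ii}=B_{ij}+G_i,\qquad B_{jj}=B_{ij}+G_j,\qquad B_{kk}=G_k-B_{ij}.
\end{align}
Eq.~\ref{K} gives a relation that is independent of the VEVs,
\begin{align}
B_{ii}B_{jj}=\beta B_{ij}^2,\qquad 0\le\beta=1-\frac{n_I-1}{n_in_j}\le\Big(1-\frac2n\Big)^2 .
\end{align}
If $|B_{ij}|>g$, these equations imply $(|B_{ij}|-g)^2\le\beta|B_{ij}|^2$. So in every case $(1-\sqrt\beta)|B_{ij}|\le g$, and hence $|B_{ij}|\le ng/2$. By Eq.~\ref{case2}, every entry of $B$ is at most $ng$ in modulus. Using $1-\beta\le2(1-\sqrt\beta)$,
\begin{align}
|\det B|=(1-\beta)|B_{ij}|^2|B_{kk}|\le2g\cdot\frac{ng}2\cdot ng=n^2g^3 .
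\end{align}

The quartic vacua obey more. For $n_i=n_j=1$ we have $B_{ii}=B_{jj}=0$, so
\begin{align}\label{pair}
B_{ij}=-G_i=-G_j,\qquad B_{kk}=Q_i=Q_j .
\end{align}
Then $|\det B|=|G_iG_j|\,|Q_iQ_j|^{1/2}$. By Eq.~\ref{g}, both bounds in Eq.~\ref{strong} hold for these vacua too.

\subsection{Case 3: A block of three families}

Now $K_{ii}=(n-1-n_i)/[n_i(n-1)]>0$. Put $s_i=\sqrt{K_{ii}}\,z_i/u_i$. Then $B_{ij}=s_i\Gamma_{ij}s_j$, where $\Gamma$ is real, has unit diagonal, and has off-diagonal entries $-c_{ij}$ with
\begin{align}
c_{ij}=\sqrt{\frac{n_in_j}{(n-1-n_i)(n-1-n_j)}}\in(0,1].
\end{align}

First, we locate the eigenvalues of $\Gamma$. The matrix $1-\Gamma$ has zero trace and determinant $2c_{12}c_{23}c_{13}>0$. It therefore has two negative eigenvalues and one positive eigenvalue, which is at most $2$ because the row sums are at most $2$. So $\Gamma$ has two eigenvalues larger than $1$, and a third, $-\sigma$, with $\sigma\le1$. The trial vector $y_i=n_i\sqrt{K_{ii}}$ has
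\begin{align}
y^T\Gamma y=-\frac n{n-1},\qquad |y|^2=\frac{n(n-1)-\sum_in_i^2}{n-1}\le\frac{n(2n-3)}{3(n-1)} .
\end{align}
This bounds $\sigma$ from below. The other two eigenvalues sum to $3+\sigma\le4$. We conclude that
\begin{align}\label{sigma}
\frac3{2n}<\sigma\le1,\qquad |\det\Gamma|\le4\sigma,\qquad |\Gamma\eta|\ge\sigma|\eta|\quad\text{for all }\eta\in\mathbb C^3 .
\end{align}

Next, we bound $s_{\min}=\min_i|s_i|$. Let $V=\diag(s)\Pi$. Two planes in $\mathbb C^3$ always intersect, so there is a unit vector $\eta\in V$ with $\Gamma\eta$ in the complex conjugate plane $V^*$. Then $\eta'=(\Gamma\eta)^*/|\Gamma\eta|$ is also a unit vector in $V$. The vectors $\xi=\diag(s)^{-1}\eta$ and $\xi'=\diag(s)^{-1}\eta'$ lie in $\Pi$ and have norm at most $1/s_{\min}$. Eq.~\ref{plane} gives
\begin{align}
\sigma\le|\Gamma\eta|=\xi'^TB\xi\le\frac{2g}{3s_{\min}^2}\quad\Longrightarrow\quad s_{\min}^2\le\frac{2g}{3\sigma}.
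\end{align}

Finally, we bound the other $s_i$. Writing $c_{ij}=\cos\gamma_{ij}$, Eq.~\ref{Q} factorizes as
\begin{align}
Q_k=(s_i+e^{i\gamma_{ij}}s_j)(s_i+e^{-i\gamma_{ij}}s_j).
\end{align}
Each factor has modulus at least $\big||s_i|-|s_j|\big|$, so $|s_i|\le s_{\min}+\sqrt g$. Since $\sigma\le1$ and $(1+\sqrt{2/3})^2<3.3$, we get $|s_i|^2\le3.3\,g/\sigma$. With Eq.~\ref{sigma},
\begin{align}\label{weak}
|B_{ij}|\le2.2\,ng,\qquad |\det B|\le4\sigma\cdot\frac{2g}{3\sigma}\Big(\frac{3.3\,g}{\sigma}\Big)^2\le13\,n^2g^3 .
\end{align}
These bounds are weaker than those of Cases 1 and 2, so they hold in all three cases.

\subsection{The limits}

Insert Eq.~\ref{weak} into Eq.~\ref{twofacts}. In every vacuum of degree $n$,
\begin{align}\label{general}
0<m_0\le2.1\times10^{-6}\,n^2\,\frac{m_+^2}{m_-},\qquad |me_1|\le1.8\times10^{-3}\,n\,m_+ .
\end{align}
For $n\le50$ the first inequality gives $m_0/m_+<0.031$, so $m_+$ is fixed by the splittings. It then reads $m_0<6.2\times10^{-7}n^2$ eV for normal hierarchy and $m_0<1.1\times10^{-7}n^2$ eV for inverted hierarchy. We do not claim that these constants are optimal.

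For all quartic vacua, and for Case 1 of any degree, Eq.~\ref{strong} gives
\begin{align}\label{quartic}
0<m_0\le7.7\times10^{-11}\,\frac{m_+^2}{m_-},\qquad |me_1|\le8.2\times10^{-4}\,m_+ .
\end{align}
That is,
\begin{align}\label{main}
m_0<2.3\times10^{-11}\text{ eV (normal)},\qquad m_0<4\times10^{-12}\text{ eV (inverted)}.
\end{align}

The bounds on $|me_1|$ identify the lightest state. Let $\theta$ be the angle between its vector $w_k$ and $e_1$. Since $|me_1|^2=\sum_km_k^2|(w_k)_1|^2\ge m_-^2\sin^2\theta$, Eq.~\ref{quartic} implies
\begin{align}\label{theta}
\theta<0.005 .
\end{align}
In these vacua the lightest neutrino is almost exactly the neutral member of $L_1$.

In \cite{GKN} the vectors $w_k$ were identified with the columns of $U$, which amounts to taking the $L_i$ as charged lepton mass eigenstates. That would require $|me_1|\ge0.144\,m_+$. By Eq.~\ref{general}, this is impossible in any vacuum of degree $n<80$. So the charged lepton mixing cannot be ignored.

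\section{Charged leptons}\label{charged}

\subsection{A relation shared by the two lepton matrices}

In the local model, each field $X$ has a symmetric matrix $H_X$ and a vector $v_X$, both linear in its $U(1)$ charges. An allowed coupling has modulus $\Lambda^{-1}e^{-\mathrm{Vol}(\Sigma_{ABC})}$. Charge conservation gives $H_C=-H_A-H_B$ and $v_C=-v_A-v_B$, so the volume formula of \cite{GKNP,GKN} is
\begin{align}\label{vol}
\mathrm{Vol}(\Sigma_{ABC})=-\frac12\sum_{X=A,B,C}v_X^TH_X^{-1}v_X .
\end{align}
We assume Eq.~\ref{vol} for all lepton couplings, as it is stated in \cite{GKN}.\footnote{Eq.~(VI.13) of \cite{GKNP} puts an absolute value in the exponent. This makes no difference if the expression has the same sign for all lepton couplings, as it should if it is a volume.} Each coupling is then a product of one factor for each field.

Let $l_i$ be the factor of $L_i$. For $F=D$ and for $F=E$, we have $F_{11}=F_{22}=0$. The other seven entries are non-zero, with $|F_{ij}|=l_if_jh_k$. Here $k$ is the Higgs index allowed by the charges, and $h_k$ includes the Higgs VEV. The factors $f_j$ and $h_k$ differ between $D$ and $E$, but they cancel in
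\begin{align}\label{lambda}
\left|\frac{F_{12}F_{23}}{F_{32}F_{33}}\right|=\left|\frac{F_{13}F_{21}}{F_{31}F_{33}}\right|=\frac{l_1l_2}{l_3^2}\equiv\lambda .
\end{align}
This can be tested on Eq.~\ref{D}. The two ratios are $4.01\times10^{-4}$ and $4.02\times10^{-4}$, equal within rounding. Hence $E$ obeys Eq.~\ref{lambda} with $\lambda<4.05\times10^{-4}$, whatever the remaining moduli and the VEVs of the $H^d_k$ may be.

\subsection{Direction of the tau}

From here through section \ref{heavy}, we take normal hierarchy and a vacuum that is quartic or in Case 1. We suppose that the model agrees with Eq.~\ref{data}. Then Eq.~\ref{theta} constrains the first components of $a_e$ and $a_\tau$:
\begin{align}\label{first}
|a_{e1}|\ge0.81,\qquad 0.27\le|a_{\tau1}|\le0.511 .
\end{align}
In this subsection we set $m_\tau=1$, so every row and column of $E$ has norm at most $1$.

We first show that $|E_{23}|\le0.01$. Suppose not. Since $|E_{32}E_{33}|\le\frac12$, Eq.~\ref{lambda} gives $|E_{12}|<0.021$. The first row has norm at least $|a_{\tau1}|$, so $|E_{13}|^2>0.0724$. It follows that
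\begin{align}
\rho\equiv\left|\frac{E_{12}E_{33}}{E_{13}E_{32}}\right|=\frac{\lambda|E_{33}|^2}{|E_{13}E_{23}|}<0.151 .
\end{align}
The three terms of
\begin{align}
\det E=E_{12}E_{23}E_{31}+E_{13}E_{21}E_{32}-E_{12}E_{21}E_{33}
\end{align}
have moduli $\lambda|E_{31}E_{32}E_{33}|$ times $1$, $1$ and $\rho$. With $\omega^2=|E_{31}|^2+|E_{32}|^2$, this gives
\begin{align}\label{detE}
m_em_\mu\le\lambda\,(1+\rho/2)\,\omega^2 .
\end{align}

Two cofactors of the second row of $E$ are $E_{13}E_{32}-E_{12}E_{33}$ and $-E_{13}E_{31}$. The squared moduli of all three sum to the $(2,2)$ cofactor of $EE^\dagger$. Using $|a_{e2}|^2\le1-0.81^2$,
\begin{align}
(1-\rho)^2|E_{13}|^2\omega^2\le m_\mu^2|a_{e2}|^2+m_e^2|a_{\mu2}|^2+m_e^2m_\mu^2|a_{\tau2}|^2\le0.344\,m_\mu^2 .
\end{align}
Eliminating $\omega$ from Eq.~\ref{detE},
\begin{align}
\frac{m_e}{m_\mu}\le\frac{4.05\times10^{-4}\times1.076\times0.344}{0.849^2\times0.0724}<0.003 .
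\end{align}
The electron would be too light. Hence $|E_{23}|\le0.01$.

Now write the first column of $E$ as $b\,a_\tau+q$, with $q$ orthogonal to $a_\tau$. Then $|q|\le m_\mu<0.06$, and $E_{11}=0$ gives $|b|\le m_\mu/|a_{\tau1}|<0.223$. Since $E_{22}=0$, the second component of $a_\tau=EE^\dagger a_\tau$ is
\begin{align}
a_{\tau2}=(b\,a_{\tau2}+q_2)\,b^*+E_{23}\,(E^\dagger a_\tau)_3 .
\end{align}
Therefore
\begin{align}\label{tau}
|a_{\tau2}|\le\frac{|b|\,m_\mu+|E_{23}|}{1-|b|^2}<0.025 .
\end{align}
The tau doublet is almost orthogonal to $L_2$. Together with Eq.~\ref{theta}, this fixes all three doublets $L_i$ relative to the mass eigenstates.

\section{Lightest mass in the normal hierarchy}\label{normal}

\subsection{Entries of the light mass matrix}

Apply to all the $w_k$ the rotation by $\theta$ that makes $w_1$ parallel to $e_1$. The rotated vectors $w_2',w_3'$ span the $(e_2,e_3)$ plane. The lower $2\times2$ block of the rotation differs from the identity by at most $\theta^2/2$. So the lower block of $m$ changes by at most $\theta^2m_3+m_1<0.002$ meV. Put $\cos\chi=|(w_3')_3|$. To this accuracy,
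\begin{align}\label{block}
|m_{23}|=\sin\chi\cos\chi\,\big|m_3-m_2e^{i\alpha}\big|,\qquad
|m_{33}|=\big|m_3\cos^2\chi+m_2e^{i\alpha}\sin^2\chi\big|,
\end{align}
where $\alpha$ is an unknown Majorana phase.

Consider the projection of $a_\tau$ on the $(e_2,e_3)$ plane. By Eqs.~\ref{first} and \ref{tau}, its angle with $e_3$ is less than $\arcsin(0.025/0.859)<1.7^\circ$. By Eqs.~\ref{data} and \ref{theta}, the tangent of its angle with $w_3'$ lies between $0.490/0.744$ and $0.690/0.635$. That angle is thus between $33.3^\circ$ and $47.4^\circ$. The triangle inequality for angles gives $31^\circ<\chi<50^\circ$. For every $\alpha$,
\begin{align}\label{ranges}
18.3\text{ meV}<|m_{23}|<29.4\text{ meV},\qquad 15.6\text{ meV}<|m_{33}|<39.2\text{ meV}.
\end{align}

\subsection{Selection of the vacuum}

A quartic vacuum that pairs families $i$ and $j$ requires $\psi_i^Tm\psi_i=\psi_j^Tm\psi_j$, by Eq.~\ref{pair}.

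First, take the pair $\{i,2\}$ with $i=1$ or $3$. The condition gives
\begin{align}
\frac{|\psi_i^Tm\psi_i|}{|\psi_i|^2}\le\frac{|\psi_2|^2}{|\psi_i|^2}\,m_3<0.03\text{ meV}.
\end{align}
By Eqs.~\ref{psi} and \ref{ranges}, the left side is at least $0.999|m_{33}|-0.044|m_{23}|-0.001\,m_3>14$ meV. This is a contradiction.

Next, take the pair $\{1,3\}$. Since $\psi_1+\psi_3=-\psi_2$, the condition is $(\psi_3-\psi_1)^Tm\psi_2=0$. It gives $|m_{23}|\le0.011|m_{22}|<0.6$ meV, which contradicts Eq.~\ref{ranges}.

Thus the only quartic vacuum compatible with normal hierarchy is that of Case 1.

\subsection{Value of the lightest mass}

In Case 1, of any degree, define
\begin{align}
\tilde m_k=\frac{|\psi_i^Tm\psi_j|}{|\psi_i||\psi_j|}.
\end{align}
Eqs.~\ref{twofacts} and \ref{case1} give the equality
\begin{align}\label{formula}
m_1=7.67\times10^{-11}\;\frac{\tilde m_1\tilde m_2\tilde m_3}{m_2m_3}.
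\end{align}
By Eq.~\ref{psi}, $\tilde m_1\approx|m_{23}+0.022\,m_{22}|$, $\tilde m_2\approx|m_{33}+0.022\,m_{23}|$ and $\tilde m_3\approx|m_{23}|$. Using Eq.~\ref{block} with $31^\circ<\chi<50^\circ$, and $|m_{22}|\le m_3$, we find in meV
\begin{align}\label{tilde}
17.2<\tilde m_1<30.5,\qquad 14.9<\tilde m_2<39.8,\qquad 18.3<\tilde m_3<29.4 .
\end{align}
This implies
\begin{align}\label{window}
0.8\times10^{-12}\text{ eV}<m_1<6.4\times10^{-12}\text{ eV}.
\end{align}

As an illustration, the best fit of \cite{NuFIT} gives $\chi\approx\arctan|U_{\tau2}/U_{\tau3}|\approx36^\circ$. Dropping the terms proportional to $0.022$, we get $m_1\approx2.5\times10^{-12}$ eV for $\alpha=0$ and $4.1\times10^{-12}$ eV for $\alpha=\pi$.

These are tree-level values. Davidson et al \cite{DIS} found that loops give an otherwise massless neutrino about $10^{-13}$ eV in the Standard Model, and about $10^{-10}(\tan\beta/10)^4$ eV in its minimal supersymmetric extension. Loops may therefore compete with Eq.~\ref{window}. A shift of this size has no effect on Eq.~\ref{tilde} or on the selection of the vacuum.

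\subsection{An explicit solution}

We now check that the conditions above can be met. Take the measured masses and any $U$ obeying Eq.~\ref{data}, and let $h=\sum_\ell m_\ell^2a_\ell a_\ell^\dagger$. Choose the basis with $e_1=w_1$ and with $e_2$ orthogonal to $he_1$, so that $h_{12}=0$. Set
\begin{align}
E=\begin{pmatrix}
0&\sqrt{h_{11}}&E_{13}\\
\sqrt{h_{22}}&0&E_{23}\\
h_{32}/\sqrt{h_{22}}&\;h_{31}/\sqrt{h_{11}}\;&\sqrt{\det h/(h_{11}h_{22})}
\end{pmatrix}.
\end{align}
For $E_{13}=E_{23}=0$, this gives $EE^\dagger=h$ exactly. To satisfy Eq.~\ref{lambda}, we take instead
\begin{align}
E_{13}=\lambda E_{31}E_{33}/E_{21},\qquad E_{23}=\lambda E_{32}E_{33}/E_{12}.
\end{align}
Eq.~\ref{first} gives $E_{12}\ge0.27\,m_\tau$ and $E_{21}\ge0.81\,m_\mu$, and hence $E_{33}<4.6\,m_e$. Also $|E_{32}|\le m_\tau$, and the decomposition of the first column in section \ref{charged} gives $|E_{31}|<3.9\,m_\mu$. The two new entries therefore shift each charged lepton mass by less than $0.012\,m_e$. The shift of $m_e$ can be removed by slightly rescaling the third column, which preserves Eq.~\ref{lambda}.

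For the neutrinos, compute $G_k$ from Eq.~\ref{G} with the desired matrix $m_2w_2w_2^T+m_3w_3w_3^T$, and choose the $z_k$ so that $B_{kk}=G_k$. The three numbers $G_k$ determine a symmetric form on the $(e_2,e_3)$ plane, so Eq.~\ref{B} reproduces the desired lower block exactly. Its first row has norm below $10^{-5}m_3$, and changes the oscillation parameters by far less than their errors.

\section{Heavy neutrino masses}\label{heavy}

In Case 1 the matrix $R$ is diagonal. For $|N_k|\ll|\bar N_k|$, the heavy masses are $M_k=|R_{kk}|$. Since $R^{-1}=-\diag(u)B\diag(u)$, we have $M_k=1/(u_k^2|G_k|)$, or
\begin{align}
M_1=\frac{12.78\text{ GeV}^2}{\tilde m_1},\qquad M_2=\frac{6.97\text{ GeV}^2}{\tilde m_2},\qquad M_3=\frac{53.06\text{ GeV}^2}{\tilde m_3}.
\end{align}
As $\tilde m_k\le m_+$, all three exceed $1.3\times10^{11}$ GeV. This lower bound holds for both hierarchies and for any charged lepton matrix. It shows that corrections to the see-saw formula, of relative size $\|D\|^2/M_k^2$, are below $10^{-18}$.

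For normal hierarchy, Eq.~\ref{tilde} gives
\begin{align}\label{heavywindow}
4.1\times10^{11}\text{ GeV}&<M_1<7.5\times10^{11}\text{ GeV},\nonumber\\
1.7\times10^{11}\text{ GeV}&<M_2<4.7\times10^{11}\text{ GeV},\\
1.8\times10^{12}\text{ GeV}&<M_3<2.9\times10^{12}\text{ GeV}.\nonumber
\end{align}
These replace the one-sided estimates of \cite{GKN}. The mass above $10^{14}$ GeV found there came from treating the charged leptons as diagonal, which section \ref{limit} excludes.

The masses also constrain the singlet parameters. In the quartic vacuum, F-flatness gives $N_k\bar N_k=-\mu_km_{pl}/(2C_k)$, and Eq.~\ref{R} gives $R_{kk}=2C_k\bar N_k^2/m_{pl}$. Hence
\begin{align}
|\bar N_k|=\sqrt{\frac{M_km_{pl}}{2|C_k|}},\qquad |N_k|=|\mu_k|\sqrt{\frac{m_{pl}}{2|C_k|M_k}} .
\end{align}
With $m_{pl}=2.4\times10^{18}$ GeV and $|C_k|\sim1$, the conjugate VEVs are near $10^{15}$ GeV. For $|C_k|\le1$ we find $|N_k|>600|\mu_k|$. The condition $|N_k|\lesssim100$ GeV, imposed in \cite{GKN} to limit lepton-Higgs mixing, thus needs $|\mu_k|\lesssim0.2$ GeV. This is far below the value $10^3$ GeV adopted there. Our mass formulas do not depend on $\mu_k$, and the neglected mixing vanishes as $\mu_k\to0$. Small $\mu_k$ is therefore the regime in which they apply.

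\section{Majorana nature and double-beta decay}\label{nature}

The light states have a very small singlet component, and \cite{GKN} took this to mean that they are mostly Dirac. However, a Dirac neutrino consists of two degenerate Weyl states, and here the singlet partners are heavy. The three light Weyl fields have the lepton number violating mass matrix of Eq.~\ref{master}, with three distinct masses. They are Majorana particles, as in any see-saw of this type.

By Eq.~\ref{main}, $m_0$ is negligible in $m_{\beta\beta}=|\sum_kU_{ek}^2m_k|$. The model therefore gives the standard values for a vanishing lightest mass. With $\sin^2\theta_{12}=0.304$ and $\sin^2\theta_{13}=0.0224$ \cite{NuFIT}, these are
\begin{align}
m_{\beta\beta}&\approx1.4\text{--}3.7\text{ meV}, & \textstyle\sum_km_k&\approx58.8\text{ meV}\quad\text{(normal)},\\
m_{\beta\beta}&\approx19\text{--}49\text{ meV}, & \textstyle\sum_km_k&\approx99.8\text{ meV}\quad\text{(inverted)}.
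\end{align}
Neutrinoless double-beta decay has no additional suppression, and its light neutrino amplitude cannot vanish.

\section{Conclusion}

We have studied the see-saw of the resolved $E_8$ model in the K-M vacua of \cite{GKN}. F-flatness reduces the singlet sector to a few integers and three complex numbers, and the observed mass scale bounds those numbers. This gives a limit on the lightest neutrino mass in every such vacuum, Eq.~\ref{general}. For quartic vacua and for vacua without family mixing, the limit is $2.3\times10^{-11}$ eV, compared with the earlier estimate of $10^{-3}$ eV.

The instanton formula links the charged lepton matrix to the Dirac matrix. For normal hierarchy, this link and the electron mass force the tau to be nearly orthogonal to $L_2$. One quartic vacuum survives. Its lightest mass is given by Eqs.~\ref{formula} and \ref{window}, and its three heavy masses by Eq.~\ref{heavywindow}. For inverted hierarchy we have obtained only one-sided bounds.

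Two questions remain open. We have not evaluated the charged lepton couplings at the moduli of \cite{GKNP}. If they violate Eq.~\ref{first}, that fit is excluded for normal hierarchy in all quartic and Case 1 vacua, and Eq.~\ref{first} should be imposed in a new fit. We have also not computed the neutralino and loop contributions, which depend on supersymmetry breaking. The method itself carries over to any other fit whose Dirac matrix is invertible and has non-zero cofactors $u_j$.

\end{document}
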